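\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Polynomial algebra of higher homotopy operations]{The polynomial algebra of higher homotopy operations in ring spectra}
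\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baues and Muro encode the triple Toda brackets of a connective ring spectrum in a quadratic algebraic structure. We extend their theorem to all ring spectra and to brackets of any length, using algebras whose distributive law is polynomial of some degree $c$. We classify these algebras: their homotopy theory is that of algebras over an $E_2$-ring spectrum $S_c$ built from free nilpotent groups. The models of degree $\leq c$ of a given ring spectrum therefore correspond to $E_2$-maps from $S_c$ to a topological Hochschild cohomology spectrum. We deduce the least degree in which models always exist, and the least degree in which the algebraic and topological theories agree.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The homotopy groups of a ring spectrum $R$ form a graded ring, but this ring forgets the Toda brackets of $R$. For connective $R$, Baues and Muro \cite[Theorem 6.4]{BM} recover the triple brackets as Massey products in a functorial algebraic object $\pi_{*,*}R$, a quadratic pair algebra. Its addition is nilpotent of class $2$, and its product is additive in one variable and quadratic in the other. The quadratic terms can be removed if the Hopf map $\eta$ vanishes in $R$ \cite[Theorem 2.7]{BM}.

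Here we admit terms of any degree $c$. This leads to \emph{polynomial algebras}. Those of degree $1$ are simplicial graded rings, and those of degree $2$ are simplicial versions of square rings. Our central result is an equivalence of homotopy theories
$$\left(\text{polynomial algebras of degree}\leq c\right)\;\simeq\;\left(\text{graded connective $S_c$-algebras}\right),$$
see Theorem \ref{class}. The ring spectrum $S_c$ comes from free nilpotent groups of class $c$. It is part of the theorem that $S_c$ is an $E_2$-ring, so that algebras over it make sense.

The equivalence tells us how much nonlinearity is needed for Toda brackets of length $\leq n+2$. Every ring spectrum, connective or not, has a functorial polynomial algebra which computes these brackets. Its degree is at most $2^{e(n)}$, where $e(n)$ counts the integers in $[1,n]$ congruent to $1,2,3$ or $7$ modulo $8$, and the sphere spectrum has no model of smaller degree (Theorem \ref{main}). For an individual $R$ we determine the whole space of models in each degree (Theorem \ref{crit}). For instance, $R$ has a quadratic model for brackets of length $\leq4$ if and only if $\eta^2=0$ in $\pi_*R$. The degree depends on the multiplication. Thus the endomorphism spectrum of $H\Z/2$ needs exponentially growing degree, although it is additively a product of Eilenberg--Mac Lane spectra (Example \ref{steenrod}).

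For nonconnective $R$, Sagave \cite{Sag} constructs a Mac Lane cohomology class which determines the triple brackets. He also treats the first possible higher brackets when $\pi_*R$ is sparse. Baues \cite{Bau} organizes longer brackets in higher track categories. The ring spectrum of an algebraic theory, and with it the associative ring spectrum $S_c$, is due to Schwede \cite{Sch01}. The case $c=1$ of our equivalence is the known comparison of simplicial rings with $H\Z$-algebras \cite{Sch99}. Its closest quadratic predecessor is the description of third Mac Lane cohomology by Baues, Jibladze and Pirashvili \cite{BJP}, see Remark \ref{ml}.

Sections \ref{s1}--\ref{s4} contain the definitions and results, and the remaining sections contain the longer proofs. We deal with associative multiplications only. We do not obtain higher analogues of the cup-one formulas which \cite{BM} gives for commutative ring spectra.

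\section{Ring spectra and Toda brackets}\label{s1}

By a ring spectrum we mean an associative symmetric ring spectrum. The sphere spectrum is $S$. Smash products are derived, $\map$ denotes mapping spectra, and homotopy theories are treated as $\infty$-categories \cite{HTT,HA}.

For a subgroup $G\subset\Q$ let $\A^G$ be the $\infty$-category of $G$-graded ring spectra $E=(E_g)_{g\in G}$ with all $E_g$ connective. We take $G=\Z$ unless otherwise stated. The smash product gives an action of $\A^0$ on $\A^G$. A connective $E_2$-ring $K$ is an associative algebra in $\A^0$, and a \emph{$K$-algebra} is a left $K$-module in $\A^G$. The \emph{center} $Z(E)$ is the connective cover of the spectrum of degree-preserving bimodule maps $E\to E$. It is an $E_2$-ring, and the space of $K$-algebra structures on $E$ is the space of $E_2$-maps $K\to Z(E)$ \cite[\S5.3.1]{HA}.

The monoidal functor $k\mapsto S^k$ on $\Z$ extends to the functor $E\mapsto\bigvee_kE_k\wedge S^k$ from graded connective spectra to spectra. Its right adjoint $W$ is lax monoidal. Hence a ring spectrum $R$ has associated objects $WR$ and $W_nR=\tau_{\leq n}WR$ of $\A^\Z$, with
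\begin{equation}\label{W}
(WR)_k=\tau_{\geq0}\Sigma^{-k}R,\qquad \pi_iW_nR=\Sigma^{-i}\pi_*R\quad(0\leq i\leq n).
\end{equation}
Here $a\cdot(\Sigma^{-i}b)\cdot a'=(-1)^{i|a|}\Sigma^{-i}(aba')$. Such truncations are familiar from synthetic spectra \cite{Pst}. The functor $W$ identifies finitely generated free $R$-modules with finitely generated free $WR$-modules, since maps from a generator of degree $k$ to $M$ form the space $\Omega^\infty\Sigma^{-k}M$ on both sides. Base change to $W_nR$ replaces these mapping spaces by their $n$-types.

We recall the cubical definition of Toda brackets, compare \cite{Bau}. Let $\mathbf C$ be a category enriched in Kan complexes, with a zero object. Let $I=\Delta^1$ be pointed at $0$, and let $a_i\in\pi_0\mathbf C(X_i,X_{i-1})$ for $1\leq i\leq r$, where $r\geq3$. A \emph{defining system} consists of pointed maps
$$a_{ij}\colon I^{\wedge(j-i)}\To\mathbf C(X_j,X_{i-1}),\qquad 1\leq i\leq j\leq r,\quad(i,j)\neq(1,r),$$
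with coordinates $t_i,\dots,t_{j-1}$, such that $a_{ii}$ represents $a_i$ and $a_{ij}$ restricts to $a_{ik}a_{k+1,j}$ on the face $t_k=1$. The products $a_{1k}a_{k+1,r}$ define a map on the union of the faces $t_k=1$ of $I^{\wedge(r-1)}$, which is a sphere. The classes so obtained form the bracket
\begin{equation}\label{br}
\langle a_1,\dots,a_r\rangle\subset\pi_{r-2}\mathbf C(X_r,X_0).
\end{equation}
Defining systems lift up to homotopy along weak equivalences, one cube at a time, and the base points are determined by the zero object. Thus brackets depend only on the $\infty$-category of $\mathbf C$. For $r\leq n+2$ they involve cubes of dimension $\leq n$, so they are unchanged when the mapping spaces are replaced by their $n$-types. For free right $R$-modules they are the matric \emph{Toda brackets} of $R$.

\section{Polynomial algebras}\label{s2}

A ring is determined by its category of matrices. We define polynomial algebras through the corresponding category.

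\begin{defn}
A \emph{$G$-graded theory} is a category $T$ with the following structure. Its objects are the finite lists $X$ of elements of $G$, regarded as lists of variables with degrees. Concatenation is a coproduct and the empty list is a zero object. Each set $T(X)_g=\Hom((g),X)$ is a group, written additively but possibly nonabelian, and morphisms $X\to Y$ induce homomorphisms. Finally $G$ acts on $T$, translating degrees and preserving this structure. Morphisms of theories are the identity on objects and preserve all the structure.
\end{defn}

Elements of $T(X)$ are called \emph{terms}, and composition is substitution of terms. If $x$ is one variable of degree $0$, composition and translation give an associative graded product on $T(x)$ with $a(b+b')=ab+ab'$. The next condition limits the failure of the other distributive law.

\begin{defn}
For $x\in X$ let $r_x\colon T(X)\to T(X)$ set $x$ equal to zero. The theory $T$ has \emph{degree $\leq c$} if, whenever $|X|>c$, the only term killed by all $r_x$ is $0$. We always assume $c\geq1$.
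\end{defn}

Applying the operators $w\mapsto w-r_xw$ successively for all $x\in X$ retracts $T(X)$ onto the set of terms killed by all $r_x$. So the condition is a set of equations, and theories of degree $\leq c$ form a many-sorted variety.

A term has \emph{depth $\geq i$} if it becomes zero whenever all but at most $i-1$ variables are set equal to zero. By induction on the number of variables, $T$ has degree $\leq c$ if and only if all terms of depth $\geq c+1$ vanish. In that case every term is determined by its restrictions to at most $c$ variables, and the groups $T(X)_g$ are nilpotent of class $\leq c$.

\begin{defn}
A \emph{polynomial algebra of degree $\leq c$} is a simplicial object $T$ in theories of degree $\leq c$ such that all maps
$$T(X\sqcup Y)_g\To T(X)_g\times T(Y)_g$$
induce isomorphisms on the homology of Moore complexes. It has \emph{length $\leq n$} if all these Moore complexes vanish above dimension $n$. Its \emph{homology} $h_iT$ is the homology of the Moore complex of $T(x)$. A \emph{quasi-isomorphism} is a morphism inducing isomorphisms on all $h_i$. The matric \emph{Massey products} of $T$ are the brackets \eqref{br} of the simplicial category $T$.
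\end{defn}

A defining system in $T$ is a finite list of terms subject to face identities. For $r=3$ the Massey product consists of the classes of the cycles
$$-e\cdot\bar a_3+\bar a_1\cdot f,\qquad\partial e=\bar a_1\bar a_2,\quad\partial f=\bar a_2\bar a_3,$$
as in \cite{BM}.

Any polynomial algebra has a natural quotient of length $\leq n$ with the same $h_i$ for $i\leq n$. To form it, identify two simplices if their images under each simplicial operator to dimension $n$ are homotopic relative to the boundary. Thus, up to quasi-isomorphism, length $\leq n$ just means $h_i=0$ for $i>n$.

\begin{exm}
A theory of degree $1$ is the category of matrices over a graded ring. Ungraded theories of degree $\leq2$ are described by square rings \cite{BHP,GHV}. A quadratic pair algebra has a groupoid-enriched category of free modules and weak morphisms \cite[\S11]{BM}. Apart from the range of its grading, the nerves of its Hom groupoids form a polynomial algebra of degree $\leq2$ and length $\leq1$.
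\end{exm}

\section{Ring spectra associated to polynomial algebras}\label{s3}

Let $T$ be a simplicial theory. For a finite pointed set $K$, let $X\wedge K$ consist of one copy of $X$ for each point of $K$ other than the base point. The $\Gamma$-spaces $K\mapsto T(X\wedge K)_g$ define a graded connective spectrum $T^s(X)$. There are pairings
$$T(X\wedge K)_g\wedge T(x\wedge K')_{g'}\To T(X\wedge K\wedge K')_{g+g'}$$
which substitute a copy of the first term for each variable of the second. They make $T^s=T^s(x)$ an object of $\A^G$, and $T^s(X)$ a right $T^s$-module. This is the construction of \cite{Sch01} with a grading added.

\begin{lem}\label{free}
For a polynomial algebra $T$ we have $T(X)_g\simeq\Omega^\infty T^s(X)_g$. In particular $h_0T=\pi_0T^s$ is a ring and $h_iT=\pi_iT^s$ is a bimodule. The functor $X\mapsto T^s(X)$ identifies $T$ with the $\infty$-category of finitely generated free $T^s$-modules.
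\end{lem}

\begin{proof}
The $\Gamma$-spaces above are special. The resulting addition on $\pi_0$ is the given group law, because folding maps are homomorphisms. So they are very special, which gives the first claim \cite{BF}. The functor preserves finite sums and sends $(g)$ to the free module on a generator of degree $g$. On maps out of $(g)$ it induces the equivalence just found.
\end{proof}

Let $F$ be the free group functor on pointed sets, and $\gamma_rF$ its lower central series. Then $N_c=F/\gamma_{c+1}F$, applied in each degree, is a theory. We put
$$S_c=N_c^s,\qquad J_c=(\gamma_{c+1}F)^s,\qquad\ell=\lfloor\log_2c\rfloor .$$
The ring spectrum $S_c$ lies in grading $0$. Milnor's equivalence $F(S^m)\simeq\Omega S^{m+1}$ gives $F^s\simeq S$, hence a fiber sequence
$$J_c\To S\To S_c .$$

\begin{lem}\label{curtis}
The spectrum $J_c$ is $\ell$-connected. Moreover $\pi_0S_c=\Z$, and $\pi_tS_c$ is finite for $t>0$.
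\end{lem}

\begin{proof}
By Curtis \cite{Cur}, the subgroup $\gamma_r$ of a $k$-connected free simplicial group, $k\geq0$, is $\lceil k+\log_2r\rceil$-connected. Apply this to $F(S^m)$. The layers of $N_c(K)$ are the Lie powers $\Lie^r\Z[K]$. Multiplication by $r$ on such a layer factors through the $r$-th tensor power, which is stably trivial for $r\geq2$. For these $r$ the stable homotopy groups are therefore finitely generated and killed by $r$.
\end{proof}

Let $\PP_c^G$ be the $\infty$-category of $G$-graded polynomial algebras of degree $\leq c$, with quasi-isomorphisms inverted.

\begin{thm}\label{class}
The multiplication of $S_c$ extends to an $E_2$-structure such that, for each $G\subset\Q$, the functor $T\mapsto T^s$ lifts to an equivalence
$$\PP_c^G\;\simeq\;\left(S_c\text{-algebras in }\A^G\right).$$
\end{thm}

The proof occupies Sections \ref{s5}--\ref{s7}. The following consequence is proved in Section \ref{s9}. Put $u(n)=2^n$ for $n\leq3$ and $u(n)=2^{n-1}$ for $n\geq4$.

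\begin{thm}\label{equiv}
The functor $T\mapsto T^s$, from polynomial algebras of degree $\leq c$ and length $\leq n$ to $n$-truncated objects of $\A^G$, is an equivalence of homotopy theories if and only if $c\geq u(n)$.
\end{thm}

\begin{rem}\label{ml}
Let $n\geq1$. Extensions of a ring $A$ by a bimodule $M$ placed in dimension $n$ are classified, as ring spectra, by $THH^{n+2}(A,M)$ \cite{DS}. This group is Mac Lane cohomology \cite[Theorem 6.7]{Sch01}. So $HML^{n+2}(A,M)$ classifies ungraded polynomial algebras of degree $\leq u(n)$ with identifications $h_0=A$, $h_n=M$ and no other homology. For $n=1$ this is the quadratic description of \cite{BJP}.
\end{rem}

\section{Polynomial algebras associated to ring spectra}\label{s4}

\begin{defn}
An \emph{$n$-model} of a ring spectrum $R$ is a polynomial algebra $T$ of length $\leq n$ with an equivalence $T^s\simeq W_nR$ in $\A^\Z$.
\end{defn}

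Recall that $e(n)$ is the number of $i\in[1,n]$ with $i\equiv1,2,3,7\pmod 8$. For $n=0,1,\dots,9$ the values of $2^{e(n)}$ are $1,2,4,8,8,8,8,16,16,32$.

\begin{thm}\label{main}
For $n\geq0$ and $c\geq2^{e(n)}$ there is a functor of ordinary categories
$$\pi^{(n)}_{*,*}\colon\left(\text{ring spectra}\right)\To\left(\text{polynomial algebras of degree}\leq c\right)$$
such that $\pi^{(n)}_{*,*}R$ is an $n$-model of $R$, naturally in $R$. There are natural isomorphisms
\begin{align*}
h_0\pi^{(n)}_{*,*}R&\cong\pi_*R&&\text{of rings},\\
h_i\pi^{(n)}_{*,*}R&\cong\Sigma^{-i}\pi_*R&&\text{of bimodules},\quad1\leq i\leq n,
\end{align*}
which identify all matric Massey products of length $\leq n+2$ with the corresponding Toda brackets. If $c<2^{e(n)}$ then $S$ has no $n$-model of degree $\leq c$.
\end{thm}

By Theorem \ref{equiv}, models of degree $\leq c$ are unique up to a contractible choice once $c\geq u(n)$. The next theorem describes them for every $c$.

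\begin{thm}\label{crit}
For any ring spectrum $R$, the space of $n$-models of degree $\leq c$ is equivalent to the space of $E_2$-maps $S_c\to Z(W_nR)$. If $n\leq2\ell+3$, it is also equivalent to the space of null-homotopies of the map of spectra
$$J_c\To S\To Z(W_nR).$$
\end{thm}

\begin{cor}\label{eta}
Let $n=1,2$ or $3$. A ring spectrum $R$ has an $n$-model of degree $\leq2^{n-1}$ if and only if $\eta^n=0$ in $\pi_*R$.
\end{cor}

For $n=1$ this extends the linear theorem \cite[Theorem 2.7]{BM} to nonconnective $R$.

\begin{exm}\label{steenrod}
Let $R$ be the endomorphism ring spectrum of $H\Z/2$, so that $\pi_*R$ is the Steenrod algebra. The least degree of an $n$-model of $R$ lies between $2^{\lfloor(n+1)/3\rfloor}$ and $2^{e(n)}$. Yet every component of $W_nR$ is represented by a simplicial abelian group.
\end{exm}

These four statements are proved in Section \ref{s9}.

\begin{rem}
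For $n=1$ one can also keep the exact format of \cite{BM}. Rectify $R\mapsto WR$, as in the proof of Theorem \ref{main}, to a functor with values in graded symmetric ring spectra whose components are $\Omega$-spectra. Then apply the lax monoidal functor $\pi_{0,*}$ of \cite[\S15]{BM} to each component. This gives a $\Z$-graded quadratic pair algebra for every $R$. The argument of \cite[\S16]{BM} identifies its Massey products with the triple brackets of $WR$, hence of $R$.
\end{rem}

\section{Additive replacement}\label{s5}

Let $\mathcal T_c^G$ be the $\infty$-category of all simplicial theories of degree $\leq c$. As for any variety, it underlies a combinatorial simplicial model category. The functors $T\mapsto T(X)_g$ preserve limits and sifted colimits, and they are corepresented by free theories \cite[\S5.5.9]{HTT}. Polynomial algebras are therefore closed under limits and sifted colimits.

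\begin{lem}\label{Q}
There are a functor $Q$ from simplicial theories of degree $\leq c$ to polynomial algebras of degree $\leq c$ and a natural map $T\to QT$ inducing an equivalence $T^s\simeq(QT)^s$. They exhibit $\PP_c^G$ as a reflective subcategory of $\mathcal T_c^G$.
\end{lem}

\begin{proof}
Extend $T$ dimensionwise to a monad on graded pointed simplicial sets, and put
$$Q_mT(X)=\Omega^mT(X\wedge S^m).$$
A morphism $X\to Y$ is a map $X\wedge S^m\to T(Y\wedge S^m)$. Such maps compose by the monad structure, and terms are added pointwise. Thus $Q_mT$ is a simplicial theory. If one of its terms is killed by all $r_x$, then its values have depth $\geq|X|$ in $T$. So $Q_mT$ has degree $\leq c$. Suspension gives morphisms $Q_mT\to Q_{m+1}T$, and we let $QT$ be the colimit. Then $QT(X)\simeq\Omega^\infty T^s(X)$.

The map
$$T(X\wedge K\sqcup Y\wedge K')\To T(X\wedge K)\times T(Y\wedge K')$$
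is onto, and its kernel vanishes if $K$ or $K'$ is a point. For $K=K'=S^m$ the kernel is $(2m-1)$-connected, by the spectral sequence of a bisimplicial group. Hence $QT$ is a polynomial algebra.

On $\Gamma$-spaces, $T\to QT$ induces the standard stable equivalence to a very special $\Gamma$-space \cite{BF}. By Lemma \ref{free} it is a quasi-isomorphism if $T$ is a polynomial algebra, and both maps $QT\to QQT$ are quasi-isomorphisms. Now apply \cite[5.2.7.4]{HTT}.
\end{proof}

For a graded set $\Theta$, let $S\langle\Theta\rangle\in\A^G$ be the free ring spectrum on $\Theta$. Let $T_\Theta$ be the free theory of degree $\leq c$ on terms $\theta\in T(x)_{|\theta|}$, $\theta\in\Theta$.

\begin{prop}\label{monadic}
The functor $(-)^s\colon\PP_c^G\to\A^G$ is monadic. Its monad $L$ preserves sifted colimits, and $LS\langle\Theta\rangle\simeq T_\Theta^s$.
\end{prop}

\begin{proof}
The functor $\Omega^\infty$ from $\A^G$ to graded spaces is conservative and preserves limits and sifted colimits. So does $T\mapsto T(x)\simeq\Omega^\infty T^s$ on $\PP^G_c$. Hence $(-)^s$ has these three properties. The adjoint functor theorem and the Barr--Beck theorem \cite[4.7.3.5]{HA} apply. The left adjoint sends $S\langle\Theta\rangle$ to the object corepresenting $T\mapsto\prod_\theta T(x)_{|\theta|}$, which is $QT_\Theta$.
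\end{proof}

\section{Free theories and polynomial maps}\label{s6}

In this section we compute $T_\Theta^s$. A \emph{filtered group} is a group $H$ with subgroups $H=H^1\supset\dots\supset H^{c+1}=0$ such that $[H^i,H^j]\subset H^{i+j}$. For a function $f\colon H\to H'$ put $\partial_hf(g)=f(h+g)-f(g)$. The function is \emph{polynomial} if
$$\partial_{h_1}\cdots\partial_{h_k}f(g)\in(H')^{i_1+\dots+i_k}\qquad\text{whenever }h_j\in H^{i_j}.$$
By the Lazard--Leibman theorem, polynomial maps form a group under pointwise addition and are closed under composition \cite[Appendix B]{GTZ}.

Let $H\to\mathbb PH$ be the universal polynomial map which preserves $0$. It exists by the adjoint functor theorem, and $\mathbb P$ preserves sequential colimits. Let $V(H)=\bigoplus_iV_i(H)$ be the associated graded group of the abelianization of $H$.

We call $H$ \emph{free} if it is the free filtered group on a set of generators with assigned weights in $[1,c]$. Then $V(H)$ is free abelian on these generators. Also $\gr H$ is the free Lie ring on them modulo weights $>c$ \cite{Laz}.

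\begin{lem}\label{taylor}
If $H$ is free then so is $\mathbb PH$. For $i\leq c$ the group $V_i(\mathbb PH)$ has a natural finite filtration with quotients
$$\bigoplus_{i_1+\dots+i_k=i}V_{i_1}(H)\otimes\dots\otimes V_{i_k}(H),\qquad1\leq k\leq i.$$
\end{lem}

\begin{proof}
We use a Taylor expansion, as is customary for polynomial sequences \cite{GTZ}. Put $\bar h=[h]-[0]\in\Z[H]$. Let $\mathfrak a^i$ be the ideal spanned by the products $\bar h_1\cdots\bar h_k$ with $h_j\in H^{i_j}$ and $\sum i_j\geq i$. The ring $\Z[H]/\mathfrak a^{c+1}$ is the free ring on the elements $\bar y$, for $y$ a generator, modulo weights $>c$. Indeed, both rings have the same universal property among filtered rings.

Order the monomials $\alpha$ of weight $1\leq|\alpha|\leq c$ and write $\bar g=\sum_\alpha\phi_\alpha(g)\alpha$. Iterated differences of total weight $>|\alpha|$ kill $\phi_\alpha$. So any ordered sum
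\begin{equation}\label{exp}
f(g)=\sum_\alpha\phi_\alpha(g)\,b_\alpha,\qquad b_\alpha\in(H')^{|\alpha|},
\end{equation}
is polynomial. For each $g$ the sum is finite.

We claim that every polynomial map $f\colon H\to H'$ with $f(0)=0$ has a unique expression \eqref{exp}. Argue by induction on the largest $d$ with $(H')^d\neq0$. Expand $f$ modulo the central subgroup $(H')^d$, and lift the coefficients to obtain $f'$. Then $f-f'$ is polynomial with values in $(H')^d$, so its linear extension kills $\mathfrak a^{d+1}$. It is therefore uniquely of the form $\sum_{|\alpha|\leq d}\phi_\alpha z_\alpha$ with $z_\alpha\in(H')^d$. Since the $z_\alpha$ are central, there is exactly one way to correct the lifted coefficients. This proves the claim, and so $\mathbb PH$ is free on the monomials.

Taking abelian targets identifies the filtered abelianization of $\mathbb PH$ naturally with $\mathfrak a^1/\mathfrak a^{c+1}$. Hence $V_i(\mathbb PH)=\mathfrak a^i/\mathfrak a^{i+1}$. In weights $\leq c$ the ring $\gr_{\mathfrak a}\Z[H]$ is free with indecomposables $V(H)$. The powers of its augmentation ideal give the required filtration.
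\end{proof}

A \emph{$\Theta$-group} is a graded group $A$ with functions $\theta\colon A_g\to A_{g+|\theta|}$ preserving $0$. Thus $T_\Theta(X)$ is free on $X$ among $\Theta$-groups in which all terms of depth $>c$ vanish. A \emph{filtered $\Theta$-group} is one in which the $A_g$ are filtered and the functions $\theta$ are polynomial.

\begin{lem}\label{higgins}
The free filtered $\Theta$-group $A$ on $X$, placed in weight $1$, has underlying $\Theta$-group $T_\Theta(X)$.
\end{lem}

\begin{proof}
In a filtered $\Theta$-group, any term $w$ defines a polynomial map on a product of components. Suppose $w$ has $k>c$ variables and is killed by all $r_x$. Then its values are $k$-fold differences at the origin, one in each coordinate direction, so they vanish. Hence all terms of depth $>c$ vanish in $A$.

Conversely, let $B$ be a $\Theta$-group in which these terms vanish. In the manner of \cite{Hig}, let $B^i$ be the set of values of terms of depth $\geq i$. Representing different elements by terms in disjoint variables shows that $B^i$ is a subgroup. The expressions $[h_1,h_2]$ and $\partial_{h_1}\cdots\partial_{h_k}\theta(g)$ vanish when some $h_j$ is zero. So depths add when we substitute terms in disjoint variables for the $h_j$. Thus $B$ is a filtered $\Theta$-group, and any map $X\to B$ extends to $A$.

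The extension is unique because $X$ generates $A$. To see this, apply the universal property to the $\Theta$-subgroup generated by $X$, with the induced filtration.
\end{proof}

In particular $T_\emptyset=N_c$, so $LS=S_c$.

\begin{prop}\label{key}
There is an equivalence of ring spectra $T_\Theta^s\simeq S_c\wedge S\langle\Theta\rangle$ compatible with the maps from $S_c$ and from $S\langle\Theta\rangle$.
\end{prop}

\begin{proof}
Let $M$ be the free graded monoid on $\Theta$. Requiring the operators to be homomorphisms gives a map of theories
\begin{equation}\label{comp}
T_\Theta(X)\To N_c(X\wedge M_+).
\end{equation}
The assembly map $N_c(K)\wedge M_+\to N_c(K\wedge M_+)$ is multiplicative and is a stable equivalence \cite{BF}. So the ring spectrum of the target is $S_c\wedge S\langle\Theta\rangle$. It suffices to show that, on $X=x\wedge S^m$, the map \eqref{comp} is onto with $(2m-1)$-connected kernel.

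By Lemma \ref{higgins}, $A=T_\Theta(X)$ is the colimit of the graded filtered groups
$$A(0)=0,\qquad A(j+1)=N_c(X)\sqcup\coprod_{\theta\in\Theta}\mathbb PA(j)[\,|\theta|\,].$$
Here the brackets shift the grading, and coproducts are taken in filtered groups. By Lemma \ref{taylor} each $A(j)$ is free. The construction is natural in the pointed set $X$, so for $X=x\wedge S^m$ the $V_i(A(j))$ are simplicial free abelian groups.

We have
$$V_1(A(j+1))=\Z[S^m]\oplus\left(V_1(A(j))\otimes\Z[\Theta]\right),$$
where $\Z[S^m]$ is reduced. These groups are $(m-1)$-connected, and their colimit is $\Z[S^m\wedge M_+]$. For $i\geq2$ the group $V_i(A(j))$ is $(2m-1)$-connected. This follows by induction on $j$ from Lemma \ref{taylor}: the quotient with $k=1$ is covered by the inductive hypothesis, and those with $k\geq2$ by the K\"unneth theorem.

Now filter $\gr_iA(j)$ by bracket length. The last stage is $\Lie^iV_1(A(j))$. The other quotients are sums of multihomogeneous parts of a free Lie ring, each involving some $V_l(A(j))$ with $l\geq2$. Such a $V_l$ is simplicially homotopy equivalent to a simplicial free abelian group which vanishes below dimension $2m$. Functors applied dimensionwise preserve simplicial homotopies, so these quotients are $(2m-1)$-connected.

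Passing to the colimit, $\Lie^i\Z[S^m\wedge M_+]\to\gr_iA$ is injective with $(2m-1)$-connected cokernel. Its composite with the map to $\gr_iN_c(S^m\wedge M_+)$ is an isomorphism. So \eqref{comp} is onto with $(2m-1)$-connected kernel on each of the $c$ layers, and therefore on the whole group.
\end{proof}

\begin{cor}\label{mu}
For every $E\in\A^G$, multiplying the maps $S_c=LS\to LE$ and $E\to LE$ gives a natural equivalence of graded spectra $\mu\colon S_c\wedge E\to LE$. The images of $\pi_*S_c$ and $\pi_0E$ in $\pi_*LE$ commute.
\end{cor}

\begin{proof}
Both claims hold for $E=S\langle\Theta\rangle$ by Propositions \ref{monadic} and \ref{key}. These objects generate $\A^G$ under sifted colimits, which gives the first claim. The second follows by naturality.
\end{proof}

\section{Proof of Theorem \ref{class}}\label{s7}

So far $\mu$ is only a map of spectra. We make it a map of monads by computing the natural centralizer of $E$ in $LE$.

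For an abelian group $\pi$ define a complex $C^*(\pi)$ as follows. A $k$-cochain $f$ assigns, to each list of variables $x_1,\dots,x_k$ with degrees in $G$, a $\pi$-linear combination of the $k!$ words $x_{\sigma1}\cdots x_{\sigma k}$. The differential is Hochschild's:
\begin{align*}
df(x_1,\dots,x_{k+1})={}&x_1f(x_2,\dots,x_{k+1})+\sum_{i=1}^k(-1)^if(\dots,x_ix_{i+1},\dots)\\
&+(-1)^{k+1}f(x_1,\dots,x_k)x_{k+1}.
\end{align*}

\begin{lem}\label{markl}
The cohomology of $C^*(\pi)$ is the group cohomology $H^*(G;\pi)$.
\end{lem}

\begin{proof}
We adapt Markl's argument for $G=0$ \cite[Theorem 13]{Mar}. Put markers $x_0$ and $x_{k+1}$ at the two ends of a word, and cut it into maximal runs $x_ix_{i+1}\cdots x_j$. Collapsing each run to a letter gives a permutation, the \emph{pattern} of the word. Each summand of $d$ lengthens one run and preserves the pattern. Hence the complex splits according to patterns. The pattern with one run gives the standard complex $C^*(G;\pi)$.

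Any other pattern contributes $\Hom(D_1\otimes\dots\otimes D_q,\pi)$, with one factor for each run, in the order of the indices. In dimension $j$ such a factor is free on $G^j$, where $j$ counts the letters of the run other than markers. Some run contains no marker, since otherwise the first and last runs would merge. Its factor is
$$\cdots\To\Z[G^3]\To\Z[G^2]\To\Z[G],$$
where the differential is the alternating sum of the additions of neighbouring entries. Inserting $0$ as first entry contracts this complex. So these patterns contribute no cohomology.
\end{proof}

Consider functors from $\A^G$ to graded spectra, with the pointwise smash product. The forgetful functor $U$ is an algebra, and $L$ is an algebra under $U$. The bar resolution gives
\begin{equation}\label{tot}
\map_{U\text{-}U}(U,L)\simeq\Tot\,\map(U^{\wedge\bullet},L),
\end{equation}
where the left side is the spectrum of bimodule maps.

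\begin{lem}\label{nat}
The cochain complex $\pi_t\map(U^{\wedge\bullet},L)$ is $C^*(\pi_tS_c)$.
\end{lem}

\begin{proof}
The spectrum $\map(U^{\wedge k},L)$ is a product over $(g_1,\dots,g_k)\in G^k$. Fix a factor and put $g=\sum g_i$. The functor $E\mapsto(E_{g_1},\dots,E_{g_k})$ has a left adjoint, which forms the tensor algebra on connective spectra $V_i$ placed in degrees $g_i$. By this adjunction and Corollary \ref{mu}, our factor is the spectrum of natural maps
$$V_1\wedge\dots\wedge V_k\To\bigvee S_c\wedge V_{i_1}\wedge\dots\wedge V_{i_r}.$$
The sum runs over all words $i_1\cdots i_r$ of total degree $g$.

Sort the words which are not permutations into finitely many classes, according to the first index $i$ that does not occur exactly once, and to whether it is missing or repeated. Let $P$ be the source as a functor of $V_i$. If $i$ is missing, the target is constant in $V_i$. Since $0$ is terminal and $P(0)=0$, the mapping spectrum is trivial. If $i$ is repeated, the target has the form $B(V_i,V_i)$ with $B(V,0)=B(0,V)=0$. We use Pirashvili's vanishing argument \cite{Pir}. By adjunction and additivity of $P$,
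\begin{align*}
\map(P(V),B(V,V))&\simeq\map(P(V\vee V'),B(V,V'))\\
&\simeq\map(P,B(-,0))\times\map(P,B(0,-))=0.
\end{align*}

Each permutation contributes $S_c$. Indeed, source and target then preserve colimits in each variable, so natural maps are determined by evaluation at $V_i=S$.

Thus a class in $\pi_t\map(U^{\wedge k},L)$ is the same as a cochain, obtained by evaluating it on the generators of the free ring spectra $S\langle x_1,\dots,x_k\rangle$. The cofaces are computed in $\pi_*LS\langle x_1,\dots,x_{k+1}\rangle$. There the coefficients commute with the variables by Corollary \ref{mu}, so we obtain the differential $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
We first take $G=\Q$. The reason is that $H^s(\Q;\pi)=0$ for $s>0$ and $\pi$ finite, and for $s>2$ and any $\pi$. By Lemmas \ref{markl} and \ref{nat}, the spectral sequence of \eqref{tot} has $E_2^{s,t}=H^s(\Q;\pi_tS_c)$. By Lemma \ref{curtis} this vanishes if $s>2$, or if $s,t>0$. So the spectral sequence converges completely, and the projection to $\Tot_0$ gives
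\begin{equation}\label{cent}
\tau_{\geq0}\map_{U\text{-}U}(U,L)\simeq S_c .
\end{equation}
This projection is evaluation at the initial object $E=S$.

Let $\mathcal E$ be the $\infty$-category of endofunctors of $\A^\Q$ which preserve sifted colimits and are equipped with a transformation from the identity. It is monoidal under composition, and the monad $L$ is an algebra in it. The action of $\A^0$ defines a monoidal functor
$$\Phi\colon\A^0\To\mathcal E,\qquad\Phi(K)=K\wedge-.$$
Ring spectra under $E$ are algebras in $E$-bimodules. The functor $V\mapsto V\wedge E$ from connective spectra to bimodules is monoidal and preserves colimits. Hence $\Phi$ preserves colimits, and $\Phi(S\langle x\rangle)$ is the free algebra under $U$ on the bimodule $U$.

It follows that $\Phi$ has a right adjoint $\Psi$, and that $\Omega^\infty\Psi(L)$ is the space of bimodule maps $U\to L$. By \eqref{cent}, the counit
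$$\varepsilon_E\colon\Psi(L)\wedge E\To LE$$
gives, for $E=S$, an equivalence of ring spectra $\Psi(L)\simeq S_c$. For general $E$ it is a ring map whose restrictions to the two factors are the maps in Corollary \ref{mu}. So its underlying map is $\mu$, and it is an equivalence.

The right adjoint of a monoidal functor is lax monoidal, and the adjunction passes to algebras \cite[\S7.3.2]{HA}. Therefore $\Psi(L)\simeq S_c$ is an algebra in $\A^0$, that is, an $E_2$-ring, and $\varepsilon$ is an equivalence of monads. With Proposition \ref{monadic} this proves the theorem for $\Q$.

For a subgroup $G\subset\Q$, extend by zero, apply the equivalence just proved, and restrict the theory to variables with degrees in $G$. This is a functor over $\A^G$ from $S_c$-algebras to $\PP_c^G$. It induces a map of monads $LE\to S_c\wedge E$ on $\A^G$. That map is an equivalence for $E=S$, because restriction carries $QN_c$ to $QN_c$. It is a natural ring map under $E$, so it is an equivalence for all $E$ by Corollary \ref{mu}. Both categories are monadic over $\A^G$, so the functor is an equivalence.
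\end{proof}

\section{The lower central series of the sphere}\label{s8}

Let $b(s)$ be the $s$-th positive integer congruent to $1,2,3$ or $7$ modulo $8$. Thus $b(s)\leq n$ if and only if $s\leq e(n)$. Note that $b(s)\leq2s-1$ and $e(n)\geq n/2$. We use three classical facts.

\begin{enumerate}
\item[(A)] Let $\Gamma_rF$ be the lower $p$-central series. Its stable layers are trivial unless $r$ is a power of $p$, and the spectra $Y_s=(\Gamma_{p^s}F)^s$ form a mod $p$ Adams resolution of $S$. For $p=2$ the homotopy groups of the layers form the lambda algebra under composition. The class $\eta$ is detected by $\lambda_1$, and all $\lambda_1^k$ are nonzero in this algebra \cite{6A}.

\item[(B)] In filtration $s\geq1$, the mod $2$ Adams $E_2$-term of $S$ vanishes in the stems $0<j<b(s)$ \cite{Ada}. For odd $p$ it vanishes for $0<j<(2p-2)s-\epsilon$, where $\epsilon=2$ if $p\mid s$ and $\epsilon=1$ otherwise \cite[\S3.4]{Rav}.

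\item[(C)] For each $s\geq1$, the group $\pi_{b(s)}S$ contains an element of order $2$ and Adams filtration $s$. These are $\eta,\eta^2,\eta^3,8\sigma$ and their $v_1$-periodic successors \cite[\S3.4]{Rav}.
\end{enumerate}

Since $\gamma_r\subset\Gamma_r$, fact (A) shows that
\begin{equation}\label{fil}
J_c\to S\text{ factors through }Y_s\text{ whenever }p^{s-1}\leq c.
\end{equation}

\begin{lem}\label{null}
If $c\geq2^{e(n)}$ then $J_c\to\tau_{\leq n}S$ is null.
\end{lem}

\begin{proof}
The homotopy groups of $J_c$ are finite, so we may work at one prime $p$. Choose $s$ with $p^{s-1}\leq c<p^s$. We claim that the $E_2$-term vanishes in filtrations $s'\geq s$ and stems $1,\dots,n$.

For $p=2$ this holds because $s>e(n)$. For odd $p$, a nonzero class would force $n\geq(2p-2)s'-\epsilon$. If $p\nmid s'$ this gives $e(n)\geq(p-1)s'$. If $p\mid s'$ it gives $e(n)\geq(p-1)s'-1$, and then $(2^{p-1}/p)^{s'}\geq(4/3)^3>2$. In both cases $c\geq2^{e(n)}\geq p^{s'}$, a contradiction.

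By \eqref{fil}, $J_c\to S$ lifts to the $s$-th stage $X_s$ of a minimal Adams resolution. By the claim, $\tau_{\leq n}X_s$ is $p$-locally concentrated in dimension $0$. As $J_c$ is $0$-connected, the map $J_c\to\tau_{\leq n}X_s$ is null.
\end{proof}

\begin{lem}\label{die}
If $c<2^s$, every $2$-primary element $a\in\pi_{>0}S$ of Adams filtration $\geq s$ vanishes in $\pi_*S_c$.
\end{lem}

\begin{proof}
The subgroups $\gamma_{2^i}N_c$ have abelian successive quotients, so $S_c$ is an iterated extension of $s$ modules over $H\Z$. Let $\bar S$ be the fiber of $S\to H\Z$. Any map from $\bar S^{\wedge i}$ to an $H\Z$-module is null on $\bar S^{\wedge(i+1)}$. Hence $\bar S^{\wedge s}\to S\to S_c$ is null.

The Adams spectral sequence of $\bar S$ is that of $S$ with the zero stem removed and filtrations lowered by one. So $a$ has filtration $\geq s-1$ in $\pi_*\bar S$. The quotient $\bar S/\bar S^{\wedge s}$ is built from the $s-1$ spectra $H\Z\wedge\bar S^{\wedge i}$, $1\leq i<s$. By Cartan's computation of $H\Z_*H\Z$, these are $2$-locally sums of suspensions of $H\Z/2$. Thus $a$ vanishes in the quotient and lifts to $\bar S^{\wedge s}$.
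\end{proof}

\begin{lem}\label{bottom}
The group $\pi_{\ell+1}J_c$ is nonzero.
\end{lem}

\begin{proof}
Put $k=\ell+1$. Lift $\eta$ to $(\gamma_2F)^s$. The $k$-th power of this lift under substitution lies in $(\gamma_{2^k}F)^s$. As $2^{k-1}\leq c<2^k$, it maps through $J_c$ to $Y_k$. There it is detected by $\lambda_1^k\neq0$.
\end{proof}

\section{Proof of Theorems \ref{equiv}, \ref{main} and \ref{crit}}\label{s9}

\begin{lem}\label{meta}
Let $Z$ be a connective $n$-truncated $E_2$-ring with $n\leq2\ell+3$. The space of $E_2$-maps $S_c\to Z$ is equivalent to the space of null-homotopies of $J_c\to S\to Z$.
\end{lem}

\begin{proof}
Let $K$ be the free $E_2$-ring on the spectrum $S_c$ under $S$. The null-homotopies correspond to $E_2$-maps $K\to Z$. The filtration of $K$ by word length starts with $S\to S_c$. Its further quotients are the extended powers $E_2(j)_+\wedge_{h\Sigma_j}(\Sigma J_c)^{\wedge j}$, $j\geq2$. By Lemma \ref{curtis} these are $(2\ell+3)$-connected. So $S_c\to K$ is onto on $\pi_i$ for $i\leq2\ell+3$. The counit $K\to S_c$ is an $E_2$-map and a retraction of this map. It is therefore an equivalence on $n$-truncations.
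\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Theorem \ref{class}, an $n$-model of degree $\leq c$ is the same as an $S_c$-algebra structure on $W_nR$. Apply the universal property of the center, and then Lemma \ref{meta}. The center is $n$-truncated because $W_nR$ is connective and $n$-truncated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c\geq2^{e(n)}$. Then $n\leq2e(n)\leq2\ell$, so Lemmas \ref{null} and \ref{meta} give an $E_2$-map $S_c\to\tau_{\leq n}S$. Fix one. It makes
$$W_nR\simeq\tau_{\leq n}(\tau_{\leq n}S\wedge WR)$$
an $S_c$-algebra, naturally in $R$. Theorem \ref{class} turns this into a functor from ring spectra to the $\infty$-category $\PP^\Z_c$ whose values are $n$-models.

We now make this functor strict. After taking singular complexes we may use symmetric ring spectra of simplicial sets. Their category is locally finitely presentable, and our functor preserves filtered colimits. Its restriction to a skeleton of the finitely presentable objects is represented by a strict diagram of simplicial theories of degree $\leq c$ \cite[4.2.4.4]{HTT}. Extend this diagram by filtered colimits. These are homotopy colimits, so the extension represents the original functor. Finally pass to the natural quotient of length $\leq n$.

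The homology is given by Lemma \ref{free} and \eqref{W}. By the same lemma, any $n$-model is equivalent to the $\infty$-category of finitely generated free $W_nR$-modules. By Section \ref{s1}, its brackets of length $\leq n+2$ are the Toda brackets of $R$.

Conversely, suppose that $n\geq1$ and $S$ has an $n$-model $T$ of degree $\leq c$. The morphism $N_c\to T$ induces a ring map $S_c\to(W_nS)_0=\tau_{\leq n}S$. So $\pi_jS\to\pi_jS_c$ is injective for $j\leq n$. Fact (C) and Lemma \ref{die}, with $s=e(n)$, give $c\geq2^{e(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Theorem \ref{class} the functor is monadic, with monad $\tau_{\leq n}(S_c\wedge-)$. So it is an equivalence exactly when $\pi_jS\to\pi_jS_c$ is bijective for $j\leq n$.

For $c\geq2^n$ this holds by Lemma \ref{curtis}. Let $n\geq4$ and $c\geq2^{n-1}$. Then Lemma \ref{curtis} gives surjectivity, and Lemma \ref{null} gives injectivity because $e(n)\leq n-1$.

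If $n\leq3$ and $c<2^n$, then $\eta^n$ is in the kernel by Lemma \ref{die}. If $n\geq4$ and $c<2^{n-1}$, then $\ell+2\leq n$. By Lemma \ref{bottom}, the map fails either to be injective on $\pi_{\ell+1}$ or to be onto on $\pi_{\ell+2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eta}]
Put $c=2^{n-1}$ and $E=W_nR$. The spectrum $J_c$ is $(n-1)$-connected. So the obstruction in Theorem \ref{crit} is the homomorphism $\pi_nJ_c\to\pi_nZ(E)$. The fiber of the multiplication $E\wedge E\to E$ is connective and $E$ is $n$-truncated. Hence evaluation $\pi_nZ(E)\to\pi_nE_0=\pi_nR$ is injective.

It remains to see that the image of $\pi_nJ_c\to\pi_nS$ is generated by $\eta^n$. It contains $\eta^n$ by Lemma \ref{die}, which settles $n=1,2$. For $n=3$, \eqref{fil} shows that its elements have Adams filtration $\geq3$ at $2$ and $\geq2$ at $3$. The only such elements of $\pi_3S=\Z/24$ are $0$ and $\eta^3$.
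\end{proof}

\begin{proof}[Proof of the bounds in Example \ref{steenrod}]
The upper bound is Theorem \ref{main}. Put $H=H\Z/2$. The finitely generated free $R$-modules form the $\infty$-category $\mathcal F$ of finite sums of suspensions of $H$. The additive functor $K\mapsto\tau_{\leq n}\tau_{\geq0}K$ on $\mathcal F$ is a left $W_nR$-module, so $Z(W_nR)$ acts on it. The cosimplicial spectrum $\tau_{\leq n}H^{\wedge\bullet+1}$ lies in $\mathcal F$ and is fixed by this functor.

Suppose that $a\in\pi_jS$, $j\leq n$, vanishes in $\pi_jZ(W_nR)$. Then it vanishes in $\pi_j\Tot\tau_{\leq n}H^{\wedge\bullet+1}$. So its image in $\Tot H^{\wedge\bullet+1}$ lifts to $\Tot\tau_{>n}H^{\wedge\bullet+1}$. The stage $\Tot_{n-j}$ of the latter is $j$-connected, so $a$ has Adams filtration $>n-j$.

Now let $s=\lfloor(n+1)/3\rfloor$, which we may assume positive. Then $b(s)+s\leq n$, so the element in (C) is nonzero in $Z(W_nR)$. By Lemma \ref{die} there is no ring map $S_c\to Z(W_nR)$ for $c<2^s$. Apply Theorem \ref{crit}.
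\end{proof}

\end{document}
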